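\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\langle1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\sh}{sh}

\title{Noetherian Dimer Models and Their Reddening Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berggren and Serhiyenko obtain a Frobenius cluster category from a consistent dimer model whose dimer algebra is Noetherian and is finite dimensional modulo the frozen vertices. We classify the consistent models with Noetherian dimer algebra: they are the models on the disk and the torus, and those on the annulus in which no strand returns to the boundary component where it started. We then prove that, whenever both finiteness conditions hold, the mutable quiver has a reddening sequence. On the torus this covers every Jacobi-finite full subquiver of the dimer quiver of every toric Calabi-Yau 3-fold. Consequently the Fock-Goncharov duality conjecture holds for these quivers with principal coefficients, and every toric cluster-tilting module over an isolated Gorenstein toric 3-fold singularity can be mutated to its syzygy. On an arbitrary surface, we show that a boundary-finite model has a reddening sequence after passing to a finite cover.
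\end{abstract}

\section{Introduction}

A dimer model is a quiver drawn on a surface so that its faces are oriented cycles. The faces define a potential, and hence a \textit{dimer algebra}. On the torus, the dimer algebra of a consistent model is a non-commutative crepant resolution of a Gorenstein affine toric 3-fold~\cite{Br,Bo}, and every such 3-fold occurs~\cite{Gu,IU2}. When the singularity is isolated, Amiot, Iyama and Reiten~\cite{AmIR} identified its stable category of Cohen-Macaulay modules with a cluster category. The relevant quiver is the dimer quiver with one vertex deleted. On the disk, consistent models are Postnikov diagrams, and their boundary algebras categorify the cluster structures on Grassmannians and positroid varieties~\cite{JKS,BKM,Pr}.

Berggren and Serhiyenko~\cite{BS} brought these two theories together by developing consistency on all compact oriented surfaces. Their categorification theorem~\cite[Corollary C and Remark 7.10]{BS} has two finiteness hypotheses: the dimer algebra must be Noetherian, and its quotient by the frozen vertices must be finite dimensional. They knew of no Noetherian example outside the disk, annulus and torus, and they asked for a criterion in terms of strands~\cite[\S7.3--7.4]{BS}. Our first result supplies one.

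\begin{thmIntro}[Theorem~\ref{thm:noeth} and Proposition~\ref{prop:bf}]\label{A}
Let $Q$ be a finite weakly consistent dimer model. Its dimer algebra is Noetherian if and only if its surface is
\begin{enumerate}
\item a disk or a torus, or
\item an annulus, and no strand has both ends on the same boundary component.
\end{enumerate}
If $Q$ is strongly consistent, the same holds for the completed dimer algebra. In the second case, $Q$ is boundary-finite if and only if it has at most one closed strand in each direction.
\end{thmIntro}

For a categorification to yield bases of the upper cluster algebra, one wants the initial cluster-tilting object $T$ to be connected to its shift $T[1]$ by mutations. In terms of the quiver, this asks for a \textit{reddening sequence}: a sequence of mutations after which all $c$-vectors are negative. Ford and Serhiyenko~\cite{FS} found such sequences for the disk. They are also known for the quivers of most moduli spaces of local systems~\cite{GS}, and for double Bott-Samelson cells~\cite{SW}, which in affine type $A$ give annulus models without closed strands. All of these sequences are built from explicit normal forms of the quiver.

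Our main result needs no normal form. For a set $I$ of internal vertices, let $Q_I$ be the full subquiver on $I$, and let $J_I$ be the completed dimer algebra modulo the vertices outside $I$.

\begin{thmIntro}[Theorem~\ref{thm:main}]\label{B}
Let $Q$ be a finite weakly consistent dimer model with Noetherian dimer algebra, for instance any consistent model on a torus. Let $I$ be a set of internal vertices such that $Q_I$ has no 1-cycles or 2-cycles and $J_I$ is finite dimensional. Then $Q_I$ has a reddening sequence.
\end{thmIntro}

This applies to every cluster algebra categorified in~\cite{BS}. By~\cite[Proposition 0.14]{GHKK} and~\cite{Qin}, it has the following consequence.

\begin{corIntro}\label{C}
For $Q_I$ as in Theorem~\ref{B}, the full Fock-Goncharov conjecture holds with principal coefficients. The theta functions and the generic cluster characters each form a basis of the upper cluster algebra with principal coefficients.
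\end{corIntro}

The torus case also says something about singularities.

\begin{corIntro}[\S\ref{ssec:cons}]\label{D}
Let $Q$ be a consistent dimer model on a torus, without digons, whose toric 3-fold has an isolated singularity. Then every proper full subquiver of $Q$ has a reddening sequence. In the stable category of Cohen-Macaulay modules over the completed singularity, the cluster-tilting object defined by $Q$ and any of its vertices is mutation equivalent to its syzygy.
\end{corIntro}

This is a special case of the question whether all non-commutative crepant resolutions of a given singularity are related by mutations. Nordskova and Van den Bergh~\cite{NV} recently settled that question for anticanonical cones over del Pezzo surfaces. Corollary~\ref{D} concerns particular resolutions, but it holds for all isolated Gorenstein toric 3-fold singularities.

Without the Noetherian hypothesis we prove a weaker statement.

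\begin{thmIntro}[Theorem~\ref{thm:cover}]\label{E}
Let $Q$ be a finite weakly consistent dimer model on any surface. Let $I\neq Q_0$ be a set of internal vertices such that $Q_I$ has no 1-cycles or 2-cycles and $J_I$ is finite dimensional. Then the preimage of $Q_I$ in some finite cover of $Q$ has a reddening sequence.
\end{thmIntro}

We do not know whether the cover is necessary.

Theorem~\ref{B} is proved by induction on $I$. Near a frozen vertex we find two summands of $T$ whose space of morphisms is generated by one path. The cone of this path can be reached both from $T$ and from $T[1]$. We then use corner perfect matchings to join these two mutation sequences inside the reduction at the cone. The argument builds on the compatibility of Bongartz completions with mutation, due to Cao~\cite{Cao}. It is in the spirit of the inductive constructions of~\cite{CL,BM}, but requires neither a triangular decomposition nor a covering pair.

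Section~\ref{sec:dimer} fixes notation and develops what we need about torus models. Section~\ref{sec:noeth} proves Theorem~\ref{A} and embeds each Noetherian annulus model in a torus model. Section~\ref{sec:rev} gives a criterion for reaching $T[1]$ which does not involve dimer models, and Section~\ref{sec:red} applies it.

\section{Dimer Models and Corner Matchings}\label{sec:dimer}

We first recall the setting of~\cite{BS}. We then describe paths in a torus model through their intersections with corner matchings.

\subsection{Dimer Algebras}

A \textit{dimer model} $Q$ is a quiver embedded in a connected oriented surface, cutting it into disks bounded by oriented cycles, called \textit{faces}. Apart from universal covers, all models are finite. We compose paths from right to left. Deleting an arrow from a face leaves a \textit{return path} of that arrow. The \textit{dimer algebra} $A$ is the quotient of $\mathbb CQ$ in which the two return paths of each internal arrow are identified. Its completion at the arrow ideal is $\widehat A$. We identify paths which are equal in $A$. The sum over all vertices of one face starting at that vertex is a central element $t$.

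A \textit{zigzag path} follows clockwise and counter-clockwise faces alternately, and the curve through the midpoints of its arrows is a \textit{strand}. A model not on a sphere is \textit{weakly consistent} if it satisfies the following conditions, which are equivalent by~\cite[Theorem A]{BS}.
\begin{enumerate}
\item Each homotopy class of paths contains a \textit{minimal path} $q$, such that every path in the class equals $t^nq$ for a unique $n\geq0$.
\item Paths satisfy the left and right cancellation laws.
\item In the universal cover, strands are simple and not closed, and any two strands pass through their common points in opposite orders.
\end{enumerate}
In this case $A\subseteq A[t^{-1}]$. The elements $t^nq$, with $q$ a path and $n\in\Z$, form a groupoid. We call them \textit{formal paths}.

A \textit{perfect matching} $P$ is a set of arrows meeting each face once. Counting the arrows of a path which lie in $P$ extends to an additive function on formal paths, also written $P$, with $P(t)=1$. A weakly consistent model is \textit{strongly consistent} if each arrow lies in a perfect matching. This is automatic on the disk and torus. It implies that $A$ has a grading with all arrows in positive degree, and that $\widehat A$ is the product of the graded pieces~\cite[\S6.2]{BS}.

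Let $I$ be a set of internal vertices, and call the other vertices \textit{frozen}. Let $J_I$ be the quotient of $\widehat A$ by the closed ideal generated by the frozen vertices. This is the Jacobian algebra of $(Q_I,W_I)$, where $W_I$ is the signed sum of the faces with all vertices in $I$. The model is \textit{boundary-finite} if $J_I$ is finite dimensional when $I$ is the set of all internal vertices. If $Q$ is strongly consistent, then $J_I$ is finite dimensional exactly when the corresponding quotient of $A$ is, and then the two agree.

\subsection{Corner Matchings}

For the rest of this section, $Q$ is a weakly consistent model on a torus. The next theorem collects known results. For the first three parts see~\cite{Br,Bo,IU2}. For the last, see~\cite[\S3.2]{Gu} and~\cite[\S4.5]{Br}, together with the equivalence between consistency and proper ordering~\cite{IU1}.

\begin{thm}\label{thm:torus}
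There are perfect matchings $P_i$, indexed by $i\in\Z/m$ with $m\geq3$, with the following properties.
\begin{enumerate}
\item\label{t1} The formal cycles at a vertex form a lattice $M\cong\Z^3$, independent of the vertex. As linear forms on $M$, the $P_i$ are the corners, in cyclic order, of a convex polygon in the plane $\{P:P(t)=1\}$.
\item\label{t2} A formal path $q$ is a path if and only if $P_i(q)\geq0$ for all $i$.
\item\label{t3} The center $R$ of $A$ is spanned by the elements of $M$ on which all $P_i$ are nonnegative. Each $e_vAe_u$ is a finitely generated maximal Cohen-Macaulay $R$-module.
\item\label{t4} For each arrow $\alpha$, the set $K(\alpha)=\{i:\alpha\in P_i\}$ is a nonempty cyclic interval. Along a face these intervals follow one another, in increasing order for the faces of one orientation and in decreasing order for the others.
\end{enumerate}
\end{thm}

We call faces \textit{increasing} or \textit{decreasing} accordingly. For a subpath $\beta$ of a face, $K(\beta)$ denotes the union of the intervals of its arrows. Let $z_i\in R$ be the primitive element of $M$ with $P_i(z_i)=P_{i+1}(z_i)=0$. All the other $P_n$ are positive on $z_i$.

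Write a zigzag path as $\cdots\gamma_1\beta_1\gamma_0\beta_0\cdots$, where each $\gamma_n\beta_n$ lies in an increasing face $c_n\gamma_n\beta_n$. By part~\eqref{t4} there is an index $i$ such that each $K(\beta_n)$ ends at $i$ and each $K(\gamma_n)$ begins at $i+1$. We call $i$ the \textit{type} of the zigzag path and of its strand. The paths $c_n$, taken over one period, compose to a cycle $c$.

\begin{lemma}\label{lem:zigzag}
The strands of type $i$ are disjoint simple closed curves in the same homology class. For each of them, $c=z_i$. If an arrow of $c$ lies in $P_{i-1}$, then its head is the tail of an arrow $\beta_n$ with $K(\beta_n)=\{i\}$.
\end{lemma}
\begin{proof}
Each $K(\alpha)$ is a proper interval, so the two strands through an arrow have different types. Thus strands of one type are simple and disjoint. They are not contractible, so their homology classes are primitive. The cycle $c$ avoids $P_i$ and $P_{i+1}$, so it is a power of $z_i$. It is homologous to the reversed strand, so $c=z_i$.

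If an arrow of $c_n$ lies in $P_{i-1}$, then its interval ends at $i-1$. The next arrow of the face has an interval beginning at $i$. That arrow is $\beta_n$, whose interval also ends at $i$.
\end{proof}

At the ends of such an arrow, only three of the inequalities in part~\eqref{t2} need to be checked. These vertices are the sources and sinks of the large hexagons of Ishii and Ueda~\cite{IU2}.

\begin{lemma}\label{lem:source}
Let $\beta:r\to s$ be an arrow with $K(\beta)=\{i\}$. Let $q$ be a formal path which starts at $r$ or ends at $s$. If $P_i(q)=0$ and $P_{i\pm1}(q)\geq0$, then $q$ is a path.
\end{lemma}
\begin{proof}
By symmetry, suppose $q:r\to v$. By Theorem~\ref{thm:torus}\eqref{t2}, the $R$-module $N=e_vAe_r/e_vAe_s\beta$ has a basis consisting of the paths $r\to v$ with $P_i=0$. It is the cokernel of an injection of maximal Cohen-Macaulay modules, so it has depth at least two at the torus-fixed point.

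Let $N'\supseteq N$ be the module with basis all formal paths $r\to v$ with $P_i=0$, on which monomials with $P_i>0$ act as zero. For large $n$, both $z_i^nq$ and $z_{i-1}^nq$ are paths. Hence $(N+Rq)/N$ has finite length and is supported at the fixed point. By the depth bound, the inclusion $N\subseteq N+Rq$ splits. Since $z_i$ acts injectively on $N'$, the complement is zero. Therefore $q\in N$.
\end{proof}

\subsection{Finite Dimensional Quotients}

\begin{lemma}\label{lem:finite}
The algebra $J_I$ is finite dimensional if and only if, for each $i$, every annulus in the complement of the strands of type $i$ contains a frozen vertex.
\end{lemma}
\begin{proof}
The algebra $A$ is a finite module over the subalgebra generated by the $z_i$. So $J_I$ is finite dimensional if and only if, for all $i$ and $v$, some cycle $z_i^ne_v$ can be written as a path through a frozen vertex $f$. This happens if and only if there is a formal path $q:v\to f$ with $P_i(q)=P_{i+1}(q)$. Indeed, multiplying such a $q$ by a power of $t$ makes both values zero, and then $z_i^nq$ and $z_i^nq^{-1}$ are paths for large $n$.

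The arrows of $P_i\setminus P_{i+1}$ are the arrows $\beta_n$ of the zigzag paths of type $i$, and those of $P_{i+1}\setminus P_i$ are the $\gamma_n$. Thus $P_i-P_{i+1}$ is the signed intersection number with these parallel strands. It vanishes on some formal path $v\to f$ exactly when $v$ and $f$ lie in the same annulus. Every annulus contains a vertex, and the result follows.
\end{proof}

A potential with finite dimensional Jacobian algebra is \textit{rigid} if every nonconstant cycle is a sum of commutators in that algebra~\cite{DWZ}.

\begin{lemma}\label{lem:rigid}
If $J_I$ is finite dimensional, then $W_I$ is rigid.
\end{lemma}
\begin{proof}
A nonconstant cycle has the form $ze_v$ for a monomial $z\neq1$ of $R$. Some power of it can be written as a path through a frozen vertex. Let $\alpha:u\to u'$ be an arrow of this path. Then $\alpha\notin P_i$ whenever $P_i(z)=0$, so $b=z\alpha^{-1}$ is a path, and $ze_u-ze_{u'}=b\alpha-\alpha b$. Following the path to the frozen vertex expresses $ze_v$ as a sum of commutators in $J_I$.
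\end{proof}

\section{Noetherian Dimer Models}\label{sec:noeth}

In this section we prove Theorem~\ref{A}. Most of the work concerns the annulus.

\subsection{Strands on the Annulus}

Let $Q$ be a weakly consistent model on an annulus. Draw its universal cover $\widetilde Q$ in a horizontal strip, and let $g$ generate the deck group. A strand is closed, or runs \textit{up} or \textit{down} between the two boundary components, or is \textit{boundary-parallel}, meaning that its ends lie on the same component. There are equally many up and down strands, say $\ell$ of each. A boundary-parallel strand of $\widetilde Q$ has distinct ends~\cite[Remark 4.2]{BS}, so it cuts off a nonempty finite set of vertices.

\begin{lemma}\label{lem:strands}
Each lift of a closed strand is invariant under $g$. Two up strands of $\widetilde Q$ whose ends occur in the same order on both boundary lines are disjoint, and likewise for down strands.
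\end{lemma}
\begin{proof}
A lift $s$ of a closed strand is invariant under some $g^n$ with $n\geq1$. If $gs\neq s$, then $gs$ cannot lie entirely above or below $s$, so the two cross. The crossing recurs under $g^n$ in the same order on both strands, which contradicts consistency.

Suppose that up strands $s$ and $s'$ as in the statement meet. By parity they meet at least twice. Let $x$ be their first crossing along $s$ and $y$ the last. Along $s'$, the point $y$ is first and $x$ is last. The arc which follows $s$ to $x$ and then follows $s'$ is disjoint from the arc which follows $s'$ to $y$ and then follows $s$. This is impossible, since their ends interleave.
\end{proof}

For vertices $u,v$ of $\widetilde Q$, let $d(u,v)$ be the number of strands having $u$ on their left and $v$ on their right.

\begin{lemma}\label{lem:dist}
The composite of the minimal paths $u\to v$ and $v\to u$ is $t^{d(u,v)}e_u$.
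\end{lemma}
\begin{proof}
Choose a disk submodel containing both minimal paths, together with all segments of strands between their crossings with these paths. It is consistent, and by~\cite[Corollary 5.1 and Theorem 5.2]{BS} we may compute in it. Label each vertex $v$ by the set $L_v$ of starting points of the strands having $v$ on their left. By~\cite[Theorem 1]{CKP}, the completed dimer algebra of the disk is opposite to the endomorphism algebra of the sum of the rank one modules $M_{L_v}$ of~\cite{JKS}.

A generating morphism between $M_{L_u}$ and $M_{L_v}$ is a cyclic tuple $(t^{a_n})$ with $\min a_n=0$. Here $a_n$ rises by one at the elements of one of the sets $L_u\setminus L_v$ and $L_v\setminus L_u$, falls by one at the elements of the other, and is otherwise constant. Its composite with the generator in the other direction is $t^{\max a_n}$. The labels are weakly separated~\cite{OPS}, so $\max a_n=|L_u\setminus L_v|=d(u,v)$.
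\end{proof}

\begin{prop}\label{prop:annulus}
If $Q$ has a boundary-parallel strand, then $A$ is neither left nor right Noetherian. Otherwise, $A$ is a finite module over a central subalgebra $Z\cong\mathbb C[x,y,t]/(xy-t^\ell)$.
\end{prop}
\begin{proof}
Fix a vertex $v$ and a lift, also written $v$. The formal cycles at $v$ form a central extension of $\Z$ by $\langle t\rangle$, hence a free abelian group on $t$ and some $\xi$. So $e_vAe_v$ is the algebra of a monoid $S=\{\xi^nt^a:a\geq a_n\}$, and Lemma~\ref{lem:dist} gives $a_n+a_{-n}=d(v,g^nv)$.

Let $n>0$. By Lemma~\ref{lem:strands}, closed strands contribute nothing to $d(v,g^nv)$, while up and down strands together contribute $n\ell$. Let $b$ be the number of boundary-parallel strands $s$ of $\widetilde Q$ which cut off $v$. For large $n$, exactly one of $s$ and $g^ns$ contributes. Hence
\begin{equation}\label{eq:an}
a_n+a_{-n}=n\ell+b\qquad\text{for }n\gg0.
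\end{equation}

Suppose that $A$ is left or right Noetherian. Then $e_vAe_v$ is Noetherian, so $S$ is finitely generated~\cite[Theorem 7.7]{Gil}. Among the generators $\xi^nt^a$ with $n>0$, choose one for which $\lambda=a/n$ is least. Since $S$ contains no negative power of $t$, every generator satisfies $a\geq\lambda n$. Thus $a_n=\lambda n$ for all sufficiently divisible $n>0$. In the same way $a_{-n}$ is proportional to $n$ for such $n$. By~\eqref{eq:an}, $b=0$. As $v$ was arbitrary, there is no boundary-parallel strand.

Conversely, suppose that there is none. Then $a_n+a_{-n}=n\ell$ for all $n>0$. Since $a_{\pm n}\leq na_{\pm1}$, equality holds. Let $x_v$ and $y_v$ be the minimal cycles in the classes $g$ and $g^{-1}$. We have shown that all their powers are minimal, and that $e_vAe_v=\mathbb C[x_v,y_v,t]/(x_vy_v-t^\ell)$.

Let $\alpha:u\to v$ be an arrow with return path $\alpha'$. Then $\alpha x_u=t^cx_v\alpha$ for some $c\in\Z$, so $tx_u^2=t^{2c}\alpha'x_v^2\alpha$. Minimality of $x_u^2$ forces $c\leq0$, and minimality of $x_v^2$ similarly forces $c\geq0$. Hence $x=\sum x_v$ is central, and so is $y=\sum y_v$. Let $Z$ be generated by $x$, $y$ and $t$. Multiplication by a path $v\to u$ embeds $e_vAe_u$ in $e_uAe_u\cong Z$. So $A$ is a finite $Z$-module.
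\end{proof}

\subsection{Closing Up an Annulus}

\begin{prop}\label{prop:embed}
A weakly consistent model $Q$ on an annulus with no boundary-parallel strand can be closed up to a weakly consistent model $Q'$ on a torus. The faces of $Q$ are faces of $Q'$, and $(Q_I,W_I)$ is unchanged for every set $I$ of internal vertices of $Q$.
\end{prop}
\begin{proof}
Number the marked points on each boundary line of $\widetilde Q$ by $\Z$, so that $g$ adds $\ell$. Let the up strand starting at $a$ end at $\phi(a)$, and let the down strand ending at $a$ start at $\psi(a)$. The bijections of $\Z$ commuting with $g$ form a group. The homomorphism $\sh(\phi)=\frac1\ell\sum_{a=1}^\ell(\phi(a)-a)$ from this group to $\Z$ has the affine symmetric group as its kernel.

Put $\lambda_a=\phi(a)-a$ and $\Phi(a)=a+\ell\lambda_a$. Then
\begin{equation}\label{eq:inv}
a<b\text{ and }\phi(a)>\phi(b)\quad\Longrightarrow\quad\Phi(a)>\Phi(b),
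\end{equation}
because in this case $\lambda_a-\lambda_b>b-a$. Adding one to $\lambda$ on a residue class where it is largest preserves~\eqref{eq:inv} and adds one to $\sh(\Phi)$. Define $\Psi$ from $\psi$ in the same way. We may thus arrange that $\Phi\phi^{-1}$ and $\Psi\psi^{-1}$ have the same shift $\sigma$. Choose reduced words for the affine permutations $a\mapsto\Phi\phi^{-1}(a)-\sigma$ and $a\mapsto\Psi\psi^{-1}(a)-\sigma$.

Extend the top legs of the plabic graph of $Q$ to vertical wires. A bridge between adjacent wires exchanges either their up strands or their down strands, according to which of its ends is black. Add bridges spelling out the two reduced words. Join the top of wire $a$ to the bottom leg $a+\sigma$, and insert bivalent vertices where needed to keep the graph bipartite. This defines $Q'$.

The universal cover of $Q'$ is a stack of layers, alternately copies of $\widetilde Q$ and of the wiring. Lifts of closed strands stay in one layer, and every other strand passes through each layer once. So strands are simple and not closed. Within each layer, two strands meet in opposite orders. An up strand and a down strand also visit the layers in opposite orders.

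It remains to consider two up strands, the case of two down strands being the same. By Lemma~\ref{lem:strands} and reducedness, they meet only in layers which reverse their order. The difference $\Phi^n(a)-\Phi^n(b)$ is an arithmetic progression, so it changes sign at most once. By~\eqref{eq:inv}, a reversal in a copy of $\widetilde Q$ is not undone in the following layer. Hence the two strands meet in at most one layer, and $Q'$ is weakly consistent.
\end{proof}

\subsection{The Classification}

\begin{thm}\label{thm:noeth}
For a weakly consistent dimer model $Q$, the following are equivalent.
\begin{enumerate}
\item\label{n1} The algebra $A$ is left or right Noetherian.
\item\label{n2} The surface is a disk, a torus, or an annulus with no boundary-parallel strand.
\item\label{n3} The algebra $A$ is a finite module over a finitely generated central subalgebra.
\item\label{n4} The model $Q$ is strongly consistent and $\widehat A$ is Noetherian.
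\end{enumerate}
\end{thm}
\begin{proof}
Assume~\eqref{n1}. Taking homotopy classes maps $e_vAe_v$ onto the group algebra of the fundamental group, because the inverse of an arrow is homotopic to a return path. This group algebra is therefore Noetherian, so all subgroups are finitely generated. The fundamental group of a surface of negative Euler characteristic contains a free group of infinite rank. So the surface is a disk, annulus or torus, and Proposition~\ref{prop:annulus} gives~\eqref{n2}.

Assume~\eqref{n2}. Then $A$ is finite over $\mathbb C[t]$, $R$ or $Z$ respectively, which gives~\eqref{n3}. In the annulus case, restricting the perfect matchings of $Q'$ shows that $Q$ is strongly consistent. In each case the central subalgebra is positively graded, and $\widehat A$ is finite over its completion. This gives~\eqref{n4}.

Clearly~\eqref{n3} implies~\eqref{n1}. Assume~\eqref{n4}. A homogeneous left ideal $L$ of $A$ satisfies $\widehat AL\cap A=L$. So $A$ has the ascending chain condition on homogeneous left ideals. Taking leading terms gives~\eqref{n1}.
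\end{proof}

\begin{prop}\label{prop:bf}
A weakly consistent annulus model with no boundary-parallel strand is boundary-finite if and only if it has at most one closed strand in each direction.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:finite} to $Q'$, with $I$ the set of internal vertices of $Q$. Consider first a type whose strands extend up or down strands of $Q$. These cross the bottom boundary of $Q$ at distinct marked points, so each annulus between them contains a boundary vertex of $Q$. Any other type consists of the closed strands of $Q$ in one direction. If there is one such strand, its complement contains all vertices. If there are more, some annulus between them lies in the interior of $Q$ and contains no frozen vertex.
\end{proof}

\section{Reversible Clusters}\label{sec:rev}

The goal of this section is Theorem~\ref{thm:crit}, an inductive criterion for a cluster-tilting object to be mutation equivalent to its shift. Throughout, $\C$ is a Hom-finite Krull-Schmidt 2-Calabi-Yau triangulated category over $\mathbb C$, with a basic cluster-tilting object $T=T_1\oplus\dots\oplus T_n$.

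\subsection{Reductions and Completions}

A \textit{cluster} is a cluster-tilting object, considered up to multiplicities. We write $S\sim S'$ if two clusters are related by a sequence of mutations.

\begin{defn}
A cluster $S$ is \textit{reversible} if $S\sim S[1]$. A finite dimensional algebra $\Lambda$ is \textit{reversible} if the support $\tau$-tilting modules $\Lambda$ and $0$ are related by a sequence of mutations.
\end{defn}

Reversibility of a cluster depends only on its mutation class. By~\cite[Theorem 4.1]{AIR}, $S$ is reversible if and only if $\End(S)$ is.

Let $U$ be rigid. The \textit{reduction} $\C_U$ is the category of objects $X$ with $\Ext^1(U,X)=0$, modulo the morphisms factoring through $\add U$. By~\cite[\S4]{IY}, it is 2-Calabi-Yau, and its clusters correspond to the clusters of $\C$ containing $U$. Its shift $X\one$ is the cone of a left $\add U$-approximation of $X$. Reductions can be taken in stages.

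For any $X\in\C$, define $X^+=X^+_U$ and $X^-=X^-_U$ by triangles
\[X\to X^+\to U_0\to X[1],\qquad U^0\to X^-\to X\to U^0[1],\]
whose last maps are a right $\add U$-approximation and a left $\add U[1]$-approximation respectively. Both $X^\pm$ lie in $\C_U$. The last part of the next lemma is a form of the compatibility proved in~\cite[\S4.2]{Cao}.

\begin{lemma}\label{lem:proj}
The following hold in $\C_U$.
\begin{enumerate}
\item\label{p1} If $\Ext^1(U,X)=0$, then $X^+\cong X\cong X^-$.
\item\label{p2} $(X[1])^-\cong X^+\one$.
\item\label{p3} If $S$ is a cluster of $\C$, then $S^\pm$ are clusters. If $S\sim S'$, then $S^+\sim S'^+$ and $S^-\sim S'^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\eqref{p1} is immediate. For~\eqref{p2}, take a left $\add U$-approximation $X^+\to U'$. Since $U$ is rigid, the composite $X\to U'$ is also a left approximation, so its cone is $(X[1])^-$. The octahedral axiom gives a triangle $U_0\to(X[1])^-\to X^+\one\to U_0[1]$, which splits.

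By~\eqref{p2}, it suffices to prove~\eqref{p3} for the sign $+$. The object $U\oplus S^+$ is the Bongartz completion of $U$ with respect to $S$, which is a cluster~\cite[\S4]{Ja}. Suppose that $S'$ is the mutation of $S$ at $S_k$. With respect to $S$, the index of $S_i^+$ is $[S_i]$ plus the index of an object of $\add U$. So the indices of the summands of $U\oplus\bigoplus_{i\neq k}S_i^+$ span a lattice of rank at least $n-1$. The clusters $U\oplus S^+$ and $U\oplus S'^+$ therefore share at least $n-1$ indecomposable summands. They are equal or differ by one mutation.
\end{proof}

A rigid object $U$ is \textit{reachable} if it lies in $\add S$ for some cluster $S\sim T$. By Lemma~\ref{lem:proj}, all such $S$ are mutation equivalent in $\C_U$. We always use this mutation class when speaking of reachable objects of $\C_U$.

\begin{defn}
A reachable object $U$ is \textit{good} if the clusters $S\sim T$ containing $U$ are reversible in $\C_U$.
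\end{defn}

In particular, $T_k$ is good if and only if $\End(T)/\langle e_k\rangle$ is reversible.

\begin{lemma}\label{lem:good}
Let $U$ and $X$ be reachable.
\begin{enumerate}
\item\label{g1} The objects $U\oplus X_U^\pm$ are reachable. In particular, $U\oplus X$ is reachable if it is rigid.
\item\label{g2} If $X$ is good and $U\oplus X$ is rigid, then $U\oplus X$ is good.
\item\label{g3} If $X$ is good, then $U\oplus X_U^+$ and $U\oplus X_U^-$ are good.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\eqref{g1}, apply $(-)^\pm_U$ to a mutation sequence from a cluster containing $U$ to one containing $X$. For~\eqref{g2}, take $S\sim T$ containing $U\oplus X$. Inside $\C_X$, apply $(-)^-_U$ to a mutation sequence from $S$ to $S\one$. By Lemma~\ref{lem:proj}, the result joins $S$ to its shift in $\C_{U\oplus X}$.

For~\eqref{g3}, fix $S\sim T$ containing $X$, and regard $\End(S)$-modules as contravariant functors on $\add S$. Every object $V$ is the cone of a map $S_1\to S_0$ in $\add S$. Let $\W(V)$ be the category of modules $N$ for which $N(S_0)\to N(S_1)$ is bijective.

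Suppose that $V$ is rigid. By $\tau$-tilting reduction (\cite{Ja}, \cite[Theorem 4.12]{DIRRT}), $\W(V)$ is the module category of an algebra $\Lambda_V$. Moreover, the clusters containing $V$ correspond to the support $\tau$-tilting $\Lambda_V$-modules, compatibly with mutation. The modules $\Lambda_V$ and $0$ correspond to the two extreme completions, namely $S_V^+$ and $(S[1])^-_V=S_V^+\one$. Hence a reachable $V$ is good if and only if $\Lambda_V$ is reversible. This depends only on $\W(V)$.

Consider a triangle $V'\to V\to V''\to V'[1]$ with $V'\in\add S$. If $V''$ is the cone of $S_1\to S_0$, then $V$ is the cone of a map $S_1\to S_0\oplus V'$ with the same first component. So a module lying in two of $\W(V')$, $\W(V)$ and $\W(V'')$ lies in the third. The triangles defining $X_U^+$ and $U_X^-$ have this form, and therefore
\[\W(U\oplus X_U^+)=\W(U)\cap\W(X)=\W(X\oplus U_X^-).\]
The object $X\oplus U_X^-$ is good by~\eqref{g1} and~\eqref{g2}. Hence $U\oplus X_U^+$ is good. The statement for $X_U^-$ is the same statement in $\C^{\mathrm{op}}$.
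\end{proof}

\subsection{A Criterion for Reversibility}

\begin{lemma}\label{lem:glue}
The cluster $T$ is reversible in each of the following cases.
\begin{enumerate}
\item\label{l1} For some $V$, both $V$ and $V[1]$ are reachable and one of them is good.
\item\label{l2} There are good objects $V$ and $X$ with $\Hom(V,X)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\eqref{l1}, take clusters $S\sim T\sim S'$ containing $V$ and $V[1]$ respectively. In $\C_{V[1]}$, Lemma~\ref{lem:proj} gives
\[S'\one\sim S^+\one=(S[1])^-=S[1].\]
If $V[1]$ is good, then $S'$ is reversible in $\C_{V[1]}$. If $V$ is good, then $S[1]$ is reversible there. Either way $S'\sim S[1]$, and so $T\sim T[1]$.

For~\eqref{l2}, take clusters $S\sim T\sim S'$ containing $V$ and $X$ respectively. In $\C_X$ we have
\[S'\sim S'\one=(S'[1])^-\sim(S[1])^-.\]
Since $\Ext^1(V[1],X)=0$, the cluster $X\oplus(S[1])^-$ contains $V[1]$. So $V[1]$ is reachable, and~\eqref{l1} applies.
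\end{proof}

We call a morphism $p:T_j\to T_k$ a \textit{generator} if $\End(T_k)\,p=\Hom(T_j,T_k)=p\End(T_j)$. We allow $p=0$.

\begin{thm}\label{thm:crit}
Suppose that $\End(T)/\langle e_k\rangle$ is reversible for every $k$. Then $T$ is reversible if one of the following holds.
\begin{itemize}
\item[\textup{(I)}] There are a generator $p:T_j\to T_k$ with $j\neq k$ and an index $l$ such that $\Hom(T_k,T_l)\,p=0$.
\item[\textup{(II)}] For some $j$, there is a generator $T_j\to T_k$ for every $k\neq j$.
\end{itemize}
\end{thm}
\begin{proof}
By assumption every $T_k$ is good. Complete a generator $p$ to a triangle
\[T_j\xrightarrow{p}T_k\xrightarrow{\iota}Y\to T_j[1].\]
The map $p$ is a left $\add T_k$-approximation, so $Y=T_j\one$ in $\C_{T_k}$. It is also a right $\add T_j$-approximation, so $Y[-1]=T_k\langle-1\rangle$ in $\C_{T_j}$. Since $T_k$ and $T_j$ are good, both $T_k\oplus Y$ and $Y[-1]$ are reachable.

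Assume (II). Let $Y_k$ be the cone of a generator $T_j\to T_k$, and put $Y'=\bigoplus_{k\neq j}Y_k$. Then $Y'[-1]$ is the cluster $T\langle-1\rangle$ of $\C_{T_j}$. So it is reachable and has at least $n-1$ distinct indecomposable summands. Thus $Y'$ is rigid, and it is reachable by Lemma~\ref{lem:good}\eqref{g1}. Any two clusters containing $Y'$ differ by at most one mutation, so $Y'$ is good. Now apply Lemma~\ref{lem:glue}\eqref{l1}.

Assume (I). By Lemma~\ref{lem:glue}\eqref{l1}, it suffices to show that $Y$ is good. Consider the triangle
\[Y^0\to T_l^-\xrightarrow{\pi}T_l\to Y^0[1]\]
defining $T_l^-=(T_l)^-_Y$. By Lemma~\ref{lem:good}, both $T_k$ and $T_l^-$ are good objects of $\C_Y$. We claim that there are no nonzero morphisms $T_k\to T_l^-$ in $\C_Y$.

Let $a:T_k\to T_l^-$. Then $\pi ap=0$ by (I), so $\pi a=b\iota$ for some $b:Y\to T_l$. Since $Y$ is rigid, $b=\pi b'$ for some $b':Y\to T_l^-$. The map $a-b'\iota$ is killed by $\pi$, so it factors through $Y^0$. Hence $a$ factors through $\add Y$, which proves the claim. Lemma~\ref{lem:glue}\eqref{l2}, applied in $\C_Y$, shows that $Y$ is good.
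\end{proof}

\section{Reddening Sequences}\label{sec:red}

We now verify the criterion for dimer models. If $J_I$ is finite dimensional, then Amiot's cluster category~\cite{Am}, or its opposite, has a cluster $T$ with $\Hom(T_j,T_k)=e_kJ_Ie_j$. Moreover $J_I/\langle e_k\rangle=J_{I\setminus\{k\}}$, so Theorem~\ref{thm:crit} can be applied by induction on $I$. The following standard fact returns us to quiver mutation.

\begin{lemma}\label{lem:red}
Suppose that $Q_I$ has no 1-cycles or 2-cycles, that $J_I$ is finite dimensional and reversible, and that $W_I$ is rigid. Then $Q_I$ has a reddening sequence.
\end{lemma}
\begin{proof}
Rigid potentials are nondegenerate~\cite[Corollary 8.2]{DWZ}. So along any mutation sequence, the indices of the summands of the cluster are the $g$-vectors of the corresponding seed~\cite{Pl}. The $c$-vectors form the dual basis~\cite{Ke}. The indices of the summands of $T[1]$ are the negatives of the standard basis vectors. A sequence leading from $T$ to $T[1]$ is therefore reddening.
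\end{proof}

\subsection{The Torus}

\begin{prop}\label{prop:key}
Let $Q$ be a weakly consistent model on a torus. Suppose that $I$ is nonempty, that $Q_I$ has no 1-cycles, and that $J=J_I$ is finite dimensional. Then \textup{(I)} or \textup{(II)} holds.
\end{prop}
\begin{proof}
If $Q_I$ has no arrows, then (II) holds. Otherwise, some face contains both an arrow of $Q_I$ and a frozen vertex. If not, the set of faces with all vertices in $I$ would be nonempty and closed under adjacency, giving $I=Q_0$ and $\dim J=\infty$. Write this face as
\[k\xrightarrow{\ \alpha\ }j\xrightarrow{\ \beta\ }f\xrightarrow{\ \gamma\ }k,\]
where $\alpha$ is an arrow of $Q_I$, the vertex $f$ is frozen, and $\beta$ and $\gamma$ are paths. After reversing the numbering of the corners if necessary, the face is increasing. Let $K(\beta)$ end at $i$, so that $K(\gamma)$ begins at $i+1$. Put $z=z_i$ and $h=P_{i-1}(z)\geq1$.

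\medskip\noindent\textit{Step 1: a generator.}
Since $\alpha$ avoids $P_i$ and $P_{i+1}$, the formal path $p=z\alpha^{-1}:j\to k$ is a path. Let $q:j\to k$ be any path which is nonzero in $J$. Then $q\beta^{-1}$ is not a path, so $P_n(q)=0$ for some $n\in K(\beta)$. Similarly, $P_{n'}(q)=0$ for some $n'\in K(\gamma)$. The cycle $\alpha q$ thus defines a nonzero, nonnegative affine function on the polygon which vanishes at the corners $n$ and $n'$. These corners must be adjacent. As $K(\alpha)$ is nonempty, $(n,n')=(i,i+1)$. So $\alpha q$ is a positive power of $z$, and $q=z^ap$ with $a\geq0$. Since $z$ is central, $p$ is a generator.

If $p=0$ in $J$, then (I) holds. So assume that $p\neq0$.

\medskip\noindent\textit{Step 2: a vertex on $p$.}
The last arrow of $\beta$ and the first arrow of $\gamma$ lie on a zigzag path of type $i$. Its cycle $c$ contains $\alpha$. Starting this cycle with $\alpha$, we have $c=z=p\alpha$ by Lemma~\ref{lem:zigzag}. Let $r$ be the head of its first arrow in $P_{i-1}$. We obtain a factorization $p=p''p'$, with $p':j\to r$ and $p'':r\to k$, such that
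\[P_{i-1}(p'')=h-1,\qquad P_i(p'')=P_{i+1}(p'')=0.\]
Since $p\neq0$, we have $r\in I$. By Lemma~\ref{lem:zigzag}, there is an arrow $\beta':r\to s$ with $K(\beta')=\{i\}$.

\medskip\noindent\textit{Step 3: a condition implying \textup{(I)}.}
Suppose that there is a path $w$ from a frozen vertex to a vertex $l\in I$ with
\begin{equation}\label{eq:w}
P_{i-1}(w)\leq h-1,\qquad P_i(w)=P_{i+1}(w)=0.
\end{equation}
We show that $qp=0$ in $J$ for every path $q:k\to l$.

For $n\in K(\beta)\setminus\{i\}$ we have $P_n(p)=P_n(z)\geq1$. So if $P_i(q)\geq1$, then $qp\beta^{-1}$ is a path, and $qp$ factors through $f$. If $P_i(q)=0$, then the formal path $w^{-1}qp''$ starts at $r$ and satisfies $P_i=0$ and $P_{i\pm1}\geq0$. It is a path by Lemma~\ref{lem:source}, so $qp$ factors through the frozen vertex at which $w$ starts.

\medskip\noindent\textit{Step 4: three cases.}
Suppose first that $h\geq2$. Some power of $ze_j$ vanishes in $J$, so it can be written as a path through a frozen vertex. This path avoids $P_i$ and $P_{i+1}$, and it contains an arrow $w$ from a frozen vertex to a vertex of $I$. This arrow satisfies~\eqref{eq:w}.

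Suppose next that $h=1$ and $s\in I$. The formal path $\beta'p'\beta^{-1}:f\to s$ has $P_i=P_{i+1}=0$. Multiplying it by an integer power of $z$ gives a formal path $w$ which also has $P_{i-1}(w)=0$. By Lemma~\ref{lem:source}, $w$ is a path, and it satisfies~\eqref{eq:w}.

Suppose finally that $h=1$ and $s$ is frozen. A path starting at $r$ with $P_i\geq1$ factors through $\beta'$, so it vanishes in $J$. By Lemma~\ref{lem:source}, the other paths from $r$ to a vertex $l$ are exactly the formal paths $r\to l$ with $P_i=0$ and $P_{i\pm1}\geq0$. Since $h=1$, the elements $z_i$ and $z_{i-1}$ form a basis of the lattice $\ker P_i\subseteq M$. Multiplication by $z_i$ raises $P_{i-1}$ and fixes $P_{i+1}$, and multiplication by $z_{i-1}$ does the reverse. These paths are therefore the elements $z_i^az_{i-1}^bq_0$ with $a,b\geq0$, for a single path $q_0$. Hence $e_lJe_r$ has a generator for every $l$, and (II) holds.
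\end{proof}

\subsection{Disks, Annuli and Covers}

\begin{prop}\label{prop:thin}
Let $Q$ be weakly consistent. Let $I\neq Q_0$ be a set of internal vertices such that $Q_I$ has no 1-cycles or 2-cycles and $J_I$ is finite dimensional. Suppose that any two paths with the same ends which are nonzero in $J_I$ are homotopic. Then $Q_I$ has a reddening sequence.
\end{prop}
\begin{proof}
Each $e_kJ_Ie_j$ is generated over $\mathbb C[t]$ by one minimal path. Thus (II) holds for every nonempty subset of $I$, and $J_I$ is reversible by induction. A nonconstant cycle which is nonzero in $J_I$ is null-homotopic, so it equals $t^ne_v$ with $n\geq1$. For each arrow $u\to u'$ of $Q$, the difference $t^ne_u-t^ne_{u'}$ is a commutator. Since $Q$ is connected and has a frozen vertex, $W_I$ is rigid. Now apply Lemma~\ref{lem:red}.
\end{proof}

On the disk the last hypothesis is automatic, so this recovers the theorem of~\cite{FS}.

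\begin{thm}\label{thm:main}
Let $Q$ be weakly consistent with Noetherian dimer algebra. If $Q_I$ has no 1-cycles or 2-cycles and $J_I$ is finite dimensional, then $Q_I$ has a reddening sequence.
\end{thm}
\begin{proof}
We go through the cases of Theorem~\ref{thm:noeth}. On a torus, Proposition~\ref{prop:key} and Theorem~\ref{thm:crit} show by induction on $|I|$ that $J_I$ is reversible. Lemmas~\ref{lem:rigid} and~\ref{lem:red} then give a reddening sequence. Proposition~\ref{prop:embed} reduces the annulus to the torus, and Proposition~\ref{prop:thin} covers the disk.
\end{proof}

\begin{thm}\label{thm:cover}
Let $Q$ be weakly consistent. Let $I\neq Q_0$ be a set of internal vertices such that $Q_I$ has no 1-cycles or 2-cycles and $J_I$ is finite dimensional. Then the preimage of $Q_I$ in some finite cover of $Q$ has a reddening sequence.
\end{thm}
\begin{proof}
A path vanishes in $J_I$ if and only if it is equivalent to a path through a frozen vertex or to arbitrarily long paths. Indeed, in the remaining case its equivalence class in $\mathbb CQ$ is finite. Summing coefficients over that class then gives a continuous linear form on $J_I$ which is nonzero on the path. Both ways of vanishing lift to covers.

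Choose $N$ such that all paths of length at least $N$ vanish in $J_I$. The same then holds in every finite cover. Surface groups are residually finite, so there is a finite cover in which every closed walk of length less than $2N$ is null-homotopic. This cover is weakly consistent, since it has the same universal cover as $Q$. Proposition~\ref{prop:thin} applies to it.
\end{proof}

\subsection{Isolated Toric Singularities}\label{ssec:cons}

\begin{proof}[Proof of Corollary~\ref{D}]
The number of strands of type $i$ is the lattice length of the corresponding side of the polygon. For an isolated singularity this is one for every $i$. By Lemma~\ref{lem:finite}, $J_I$ is finite dimensional for every $I\neq Q_0$. By Lemma~\ref{lem:rigid}, $W_I$ is rigid. Since $Q$ has no digons, all terms of $W_I$ have length at least three. A 1-cycle is then not a sum of commutators in $J_I$, so there are none. There are no 2-cycles by~\cite[Proposition 8.1]{DWZ}. So Theorem~\ref{thm:main} applies.

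For a vertex $v$, the module $e_v\widehat A$ is a cluster-tilting object in the stable category of Cohen-Macaulay $\widehat R$-modules. Its endomorphism algebra there is $J_{Q_0\setminus\{v\}}$, up to passing to the opposite algebra; see~\cite[\S6]{AmIR}. We have shown that this algebra is reversible. The syzygy functor is the inverse of the shift, and the result follows.
\end{proof}

\begin{remk}
Our mutation sequences may pass through red vertices, so we make no claim about maximal green sequences. We also leave open the proper subquivers of torus models for which $J_I$ is infinite dimensional. By Lemma~\ref{lem:finite}, these occur only for non-isolated singularities.
\end{remk}

\end{document}
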